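\documentclass[aps,physrev,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Nearly optimal linear truncation for simulations of high-power dispersive readout with squeezing in Liouville space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a deterministic method, with a proven trace-norm error bound, for the master equation of high-power dispersive readout.
A displaced frame removes one large coherent amplitude, but it loses its advantage when the cavity field splits into distant wave packets.
We introduce a further unitary transformation, a two-mode squeezing of the density operator, which exploits the short coherence length of the field in phase space.
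Let $G$ be the ratio of the coupling to the cavity decay rate.
Up to logarithmic factors, the method needs $G^{8/3}$ unknowns at any drive power, and $(\bar n+G^2)G^{1/3}$ unknowns for a drive that sustains at most $\bar n$ photons.
Neither the dispersive nor the rotating-wave approximation is used.
We prove that both counts are optimal among device-independent linear truncations, the second for $\bar n\ge G^2$.
For readout at photon numbers of the order of the critical number $n_c$, with a linewidth matched to the dispersive shift, the method needs $n_c^{7/6}$ unknowns up to logarithms.
A displaced Fock basis can need of order $n_c^2$, however the displacement is chosen.
\end{abstract}
\maketitle

\section{Introduction}

Superconducting qubits are usually measured through the state-dependent frequency of a cavity~\cite{Blais04,Blais21}.
A stronger probe shortens the measurement, but it also drives transitions out of the computational space~\cite{Sank,Shillito}.
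Predicting the outcome calls for the master equation of the device and the cavity at photon numbers near or above the critical number $n_c$.
In the Fock basis, the number of unknowns in this equation grows as the square of the photon number.

The standard remedy is to displace the cavity field by a classical amplitude~\cite{Blais07,Verney,Bugu}.
Goto and Koshino~\cite{GK} determined this amplitude self-consistently, so that the mean field vanishes in the moving frame, and showed numerically that fewer Fock states then suffice.
However, the purpose of a readout is to send different qubit states to different fields, and one displacement cannot follow them all.
Qubit-dependent displacements solve this problem for the effective dispersive Hamiltonian~\cite{Gambetta}, which omits the measurement-induced transitions.

Other approaches include quantum trajectories in a moving basis~\cite{Schack}, which require sampling, as well as moment expansions~\cite{Tokieda} and low-rank or tensor-network compression~\cite{Goutte,Moulinas}, whose efficiency has been demonstrated numerically.
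Rigorous error bounds are available for truncations in the Fock basis~\cite{Tong,Etienney,Robin}, but they leave the quadratic storage cost in place.
To our knowledge, no deterministic method has been proved to have a subquadratic cost for this problem.

In this paper, we give such a method.
The idea is that the field can be spread over a large region of phase space but cannot be coherent across it.
If the coupling has strength $g$ and the decay rate is $\kappa$, two wave packets separate with a speed of at most $2g$.
Their distance can reach the order of $G=g/\kappa$.
By the time it equals $r$, however, photon loss has reduced their coherence by a factor of about $\exp(-r^3/12G)$.
The coherence length is thus only of order $G^{1/3}$.
A Fock basis treats the two lengths as equal, whereas a basis squeezed in Liouville space resolves each on its own scale.
Energy conservation gives a further saving, because it makes the density matrix banded.

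Several ingredients are known.
Squeezing in Liouville space is the Bogoliubov transformation of thermofield dynamics~\cite{Umezawa}.
Related transformations of the hierarchical equations of motion have recently been studied for their effect on truncation and stability~\cite{Xu,Gatto,Li}; these are the closest earlier methods.
Rescaling a Hermite basis to the extent and bandwidth of a function is a standard technique~\cite{Tang}, and the limitation of coherence lengths by decoherence is a familiar physical idea~\cite{Zurek}.
Our contributions are a squeezing strength and a band truncation that provably lower the cost exponent, together with matching lower bounds.
All results are analytical.

Section~\ref{sec:method} derives the transformed equation of motion and estimates its truncation error.
Section~\ref{sec:result} applies these estimates to readout and proves the lower bounds.
Section~\ref{sec:summary} summarizes the results and their limits.

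\section{Equation of motion with displacement and squeezing\label{sec:method}}

\subsection{Transformation of Liouvillian}

We set $\hbar=1$ and study a device with $d$ levels coupled to a cavity with annihilation operator $c$ and photon number $n=c^\dagger c$:
\begin{align}
\dot\rho=\cL\rho&=-i[H_0+E(t)c^\dagger+E^*(t)c,\rho]+\kappa\left(c\rho c^\dagger-\tfrac12\{n,\rho\}\right),\label{eq:master}\\
H_0&=H_q+\omega n+Vc^\dagger+V^\dagger c .\nonumber
\end{align}
The $d\times d$ matrices $H_q=H_q^\dagger$ and $V$ act on the device.
We assume $\|V\|\le g$ and $G=g/\kappa\ge1$.
Both models of Ref.~\cite{GK} have this form, with $V=g\sigma_x$ for the two-level system and $V$ proportional to the truncated charge operator for the transmon.

The initial state is $\rho(0)=D(\alpha_0)\rho_0D^\dagger(\alpha_0)$, where $D(\alpha)=e^{\alpha c^\dagger-\alpha^*c}$ and $\rho_0$ is any joint state with at most $n_0$ photons.
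A dressed initial state can be cut at $n_0$ photons, since the evolution does not amplify trace-norm errors.
We consider times $0\le t\le T$.
The letter $C$ denotes absolute constants that may change from line to line.

Let $\cP(t)$ solve $\dot\cP=-(i\omega+\kappa/2)\cP-iE$ with $\cP(0)=\alpha_0$.
The displaced state $D^\dagger(\cP)\rho D(\cP)$ obeys Eq.~\eqref{eq:master} with $E=0$ and with $H_q$ replaced by $H_q+V\cP^*+V^\dagger\cP$.
We treat two settings.
\begin{itemize}
\item[(I)] \emph{Arbitrary power.} The functions $E(t)$, $H_q(t)$, and $V(t)$ are piecewise continuous, with no restriction on the sizes of $E$ and $H_q$. We work in the displaced frame and write $\rho$ for the displaced state. We put $S_0=0$.
\item[(II)] \emph{Bounded photon number.} The matrices $H_q$ and $V$ are constant, $|\alpha_0|\le\sqrt{\bar n}$, and the piecewise continuous drive obeys $|E(t)|\le\kappa\sqrt{\bar n}/2$. Then $|\cP(t)|\le\sqrt{\bar n}$. We work in the original frame and put $S_0=\sqrt{\bar n}$.
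\end{itemize}

In both settings, the Fock matrix elements of $\rho(t)$ decay faster than any power.
To see this, expand the displaced state in the coupling.
The uncoupled evolution is a trace-norm contraction that creates no photons.
Hence the term of order $k$ contains at most $n_0+k$ photons and has trace norm at most $(4gt)^k\sqrt{(n_0+k)!/n_0!}/k!$.
This decay justifies the differentiations and integrations by parts below.

We regard $\rho$ as a vector with the Hilbert--Schmidt inner product $\langle X,X'\rangle=\Tr X^\dagger X'$ and norm $\|X\|_2$.
Adjoints of superoperators refer to this product.
The maps $aX=cX$ and $bX=Xc^\dagger$ are annihilation operators of two independent modes.
Define
\begin{align}
\cZ=\tfrac12(a+b^\dagger),\qquad \cY=a-b^\dagger,\qquad J=a^\dagger a-b^\dagger b .
\end{align}
Thus $\cZ X=\{c,X\}/2$, $\cY X=[c,X]$, and $JX=[n,X]$.
Both $\cZ$ and $\cY$ are normal, and $[\cY,\cZ^\dagger]=1$.
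With $\cV_-X=[V,X]$ and $\cV_+X=\{V,X\}/2$, the Liouvillian becomes
\begin{align}
\cL=-i[H_q,\cdot\,]-i\omega J-i\left\{\cV_-\cZ^\dagger+(\cV_++E)\cY^\dagger+\mathrm{H.c.}\right\}
+\frac\kappa2\left(1-\cY^\dagger\cY-\cY^\dagger\cZ+\cZ^\dagger\cY\right).\label{eq:L}
\end{align}
Here $\|\cV_-\|\le2g$ and $\|\cV_+\|\le g$.
Taking the Hermitian part gives
\begin{align}
\operatorname{Re}\langle X,\cL X\rangle=\frac\kappa2\left(\|X\|_2^2-\|\cY X\|_2^2\right).\label{eq:stab}
\end{align}

For $\eta=e^\theta\ge1$, we now apply the squeezing $\exp[\theta(a^\dagger b^\dagger-ab)]$, which is unitary in Liouville space.
The new modes are $A=a\cosh\theta-b^\dagger\sinh\theta$ and $B=b\cosh\theta-a^\dagger\sinh\theta$, and
\begin{align}
\cZ=\frac\eta2(A+B^\dagger),\qquad \cY=\frac1\eta(A-B^\dagger),\qquad J=A^\dagger A-B^\dagger B .\label{eq:AB}
\end{align}
We denote their Fock states by $|j,k)$ and put $K=A^\dagger A+B^\dagger B$.
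For $\eta=1$, the state $|j,k)$ is the usual matrix unit $\ket j\!\bra k$.

\subsection{Equation of motion}

Choose an accuracy parameter $\ell\ge1$ and set
\begin{align}
S=S_0+2G+2\sqrt\ell,\qquad R=(12G\ell)^{1/3}+\sqrt{6\ell},\qquad
\eta=\sqrt{2S/R},\qquad N=\left\lceil2(\sqrt{SR}+\sqrt\ell)^2\right\rceil .\label{eq:par}
\end{align}
We will see that $S$ bounds the extent of the field and $R$ bounds its coherence length.
The arithmetic--geometric mean inequality gives $(12G\ell)^{1/3}\le4G+2\sqrt\ell/3$, so that $R\le2S$.
Also $S\ge4$ and $1\le\eta^2\le S\le N$.

Let $\Pi$ be the orthogonal projector onto the operators $\sum\rho_{jk}\otimes|j,k)$, with $d\times d$ coefficients $\rho_{jk}$, whose indices satisfy
\begin{align}
\text{(I)}\quad j+k\le N;\qquad\qquad
\text{(II)}\quad j+k\le N,\quad |j-k|\le W=\lceil S\ell\rceil .
\end{align}
The method is to integrate the linear system
\begin{align}
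\dot\rho_*=\Pi\cL\Pi\rho_*,\qquad\rho_*(0)=\Pi\rho(0).\label{eq:method}
\end{align}

Equations~\eqref{eq:L} and \eqref{eq:AB} give all its matrix elements.
Each $\rho_{jk}$ couples to a bounded number of neighbors, so one evaluation of the right-hand side costs $O(d)$ operations per unknown, as in the Fock basis.
An empty cavity with device state $\rho_q$ has $\rho_{jk}=\delta_{jk}(-\tanh\theta)^j\rho_q/\cosh\theta$.
The reduced device state is $\eta\sum_j\rho_{jj}$.
Field moments follow by applying this partial trace after $a=A\cosh\theta+B^\dagger\sinh\theta$ or its adjoint.

\subsection{Truncation error}

We first prove that the exact state has the two length scales $S$ and $R$.
Write $\one_{\cdots}$ for a spectral projector, and put
\begin{align}
\delta=\exp(\kappa T/2+8n_0-\ell).
\end{align}

\begin{lemma}\label{lem:loc}
For $t\le T$, we have $\|\one_{|\cY|>R}\,\rho(t)\|_2\le2\delta$ and $\|\one_{|\cZ|>S}\,\rho(t)\|_2\le2\delta$.
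\end{lemma}

\begin{proof}
We use the matrix-valued characteristic and Wigner functions
\[
\chi(\xi)=\Tr_c[\rho D^\dagger(\xi)],\qquad w(z)=2\Tr_c[\rho D(2z)(-1)^n].
\]
Both maps are unitary onto $L^2$ with area measure divided by $\pi$.
On $\chi$, we have $\cY=\xi$ and $\cZ=\partial_{\xi^*}$.
On $w$, we have $\cZ=z$ and $\cY=\partial_{z^*}$.
A displacement by $\cP$ multiplies $\chi$ by a phase and translates $w$ by $\cP$.
It therefore suffices to treat the displaced frame with $S_0=0$.

Let $r$ be the radial coordinate, and let $\phi(r)$ be bounded, nondecreasing, and Lipschitz.
The dissipator acts as $-\frac\kappa2(r\partial_r+r^2)$ on $\chi$ and as $\frac\kappa2(2+r\partial_r+\nabla^2/4)$ on $w$.
The remaining terms of Eq.~\eqref{eq:L} are anti-Hermitian.
Among them, only the first derivatives multiplying $\cV_-$ (for $\chi$) or $\cV_+$ (for $w$) fail to commute with $e^\phi$.
Conjugation by $e^\phi$ changes these by a multiplication operator of pointwise norm at most $\|\cV_\mp\|\phi'$.
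Integration by parts then yields
\begin{align}
\frac d{dt}\int e^{2\phi}\|\chi\|_2^2&\le\kappa\int\left[1+(4G+r)\phi'-r^2\right]e^{2\phi}\|\chi\|_2^2,\label{eq:wchi}\\
\frac d{dt}\int e^{2\phi}\|w\|_2^2&\le\kappa\int\left[1+(2G-r+\phi'/4)\phi'\right]e^{2\phi}\|w\|_2^2.\label{eq:ww}
\end{align}
In Eqs.~\eqref{eq:wchi} and \eqref{eq:ww}, respectively, take
\[
\phi_1(r)=\int_0^r\frac{u^2\,du}{4G+2u},\qquad\phi_2(r)=\left[\max(r-2G,0)\right]^2,
\]
each capped at a constant that is afterwards sent to infinity.
Both brackets are at most $1$, so both integrals grow by at most $e^{\kappa t}$.

Normal ordering gives $\|\one_{n\le n_0}D(\xi)\one_{n\le n_0}\|\le\exp(-r^2/2+2r\sqrt{n_0})$ for $|\xi|=r$.
Since $\phi_1\le r^2/4$ and $\phi_2\le r^2$, each initial integral is at most
\[
\int\frac{d^2\xi}\pi\,e^{-r^2/2+4r\sqrt{n_0}}\le e^{16n_0}\int\frac{d^2\xi}\pi\,e^{-r^2/4}=4e^{16n_0}.
\]
Finally, $\phi_1(R)\ge R^3/(12G+6R)\ge\ell$ and $\phi_2(2G+2\sqrt\ell)\ge\ell$.
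Markov's inequality finishes the proof.
\end{proof}

Next, we convert localization in $\cZ$ and $\cY$ into a bound on the occupation of the new modes.

\begin{lemma}\label{lem:tail}
Let $\|X\|_2\le1$, let $S,R,\eta,\lambda$ be any positive numbers, and put $\Lambda=\frac12[(2S/\eta+\lambda)^2+(\eta R+\lambda)^2]$. Then
\begin{align}
\|\one_{K>\Lambda}X\|_2^2\le2\left(\|\one_{|\cZ|>S}X\|_2^2+\|\one_{|\cY|>R}X\|_2^2+2e^{-\lambda^2}\right).
\end{align}
\end{lemma}

\begin{proof}
Consider the Husimi measure of the vector $X$ in the coherent-state amplitudes $(u,v)$ of $A$ and $B$.
Its total mass is $\|X\|_2^2$.
By antinormal ordering, the characteristic function of $u\pm v^*$ at $\xi$ is $e^{-|\xi|^2}$ times that of the normal operator $A\pm B^\dagger$.
Thus $u+v^*$ is distributed as $2\cZ/\eta$ plus an independent complex Gaussian of unit variance, and $u-v^*$ as $\eta\cY$ plus such a Gaussian.
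The modulus of this Gaussian exceeds $\lambda$ with probability $e^{-\lambda^2}$.
Since $|u|^2+|v|^2=\frac12(|u+v^*|^2+|u-v^*|^2)$, the mass of the set $|u|^2+|v|^2>\Lambda$ is at most the expression in parentheses.

This set is invariant under the phase rotations of both modes, so different states $|j,k)$ contribute to its mass without interference.
In the state $|j,k)$, the variable $|u|^2+|v|^2$ has the gamma distribution of shape $m=j+k+2$, whose median exceeds $m-1/3$~\cite{ChenRubin}.
The mass is therefore at least $\frac12\|\one_{K>\Lambda}X\|_2^2$.
\end{proof}

With Eq.~\eqref{eq:par} and $\lambda=\sqrt{2\ell}$, we have $\Lambda\le N$.
Replacing $\ell$ by $m\ell$ with $m\ge1$, at fixed $\eta$, increases $S$, $R$, and $\lambda$ by at most a factor $\sqrt m$.
The two lemmas thus give
\begin{align}
\|\one_{K>mN}\,\rho(t)\|_2\le5\delta e^{-(m-1)\ell},\qquad m=1,2,\dots\label{eq:Ktail}
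\end{align}
Using Lemma~\ref{lem:tail} with $\eta=1$ instead, and noting $R\le2S$ and $\lambda\le S/\sqrt2$, we obtain a bound in the ordinary Fock basis:
\begin{align}
\|\one_{a^\dagger a+b^\dagger b>8S^2}\,\rho(t)\|_2\le5\delta .\label{eq:ntail}
\end{align}

We measure the error of the simulation by
\begin{align}
\varepsilon_*=\sup_{t\le T}\|(1+n)(\rho(t)-\rho_*(t))\|_1 .
\end{align}
This controls the trace-norm error, and also the errors of the field amplitude and the photon number in the working frame.

\begin{lemma}\label{lem:gal}
If $\mu=\sup_{t\le T}\|(1-\Pi)\rho(t)\|_2$, then $\varepsilon_*\le C\sqrt d\,N^6(e^{\kappa T/2}\mu+\delta)$.
\end{lemma}

\begin{proof}
The difference $X=\Pi\rho-\rho_*$ starts from zero and obeys $\dot X=\Pi\cL\Pi X+\Pi\cL(1-\Pi)\rho$.
The terms $[H_q,\cdot\,]$ and $J$ commute with $\Pi$ and drop out of the source.
In setting (I), this removes all dependence on the drive.
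The other terms are at most quadratic in the new modes.
Since $g,|E|\le\kappa S$ in the working frame, we get $\|\Pi\cL(1-\Pi)\|\le C\kappa N^2$.
Equation~\eqref{eq:stab} now gives $\|X\|_2\le CN^2e^{\kappa T/2}\mu$.

Write $\rho-\rho_*=X+\one_{K\le N}(1-\Pi)\rho+\one_{K>N}\rho$ and sum Eq.~\eqref{eq:Ktail} over $m$. This gives
\[
\|(1+K)^2(\rho-\rho_*)\|_2\le CN^4(e^{\kappa T/2}\mu+\delta).
\]
For any operator $X'$, H\"older's inequality and $\cosh\theta\le\eta$ imply
\[
\|(1+n)X'\|_1\le\|(1+n)^{-1}\|_2\,\|(1+a^\dagger a)^2X'\|_2\le C\sqrt d\,\eta^4\|(1+K)^2X'\|_2 .
\]
The claim follows from $\eta^4\le N^2$.
\end{proof}

\section{Application to dispersive readout\label{sec:result}}

\subsection{Arbitrary drive power}

In setting (I), Eq.~\eqref{eq:Ktail} gives $\mu\le5\delta$.
For $\ell\le G^2$, Eq.~\eqref{eq:par} gives $S=O(G)$, $R=O((G\ell)^{1/3})$, and $N=O(SR)$.
Lemma~\ref{lem:gal} therefore proves the following.

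\begin{theorem}\label{th:any}
In setting (I), Eq.~\eqref{eq:method} has $d^2(N+1)(N+2)/2$ unknowns and error
\begin{align}
\varepsilon_*\le C\sqrt d\,N^6e^{\kappa T+8n_0-\ell}.
\end{align}
For $\ell\le G^2$, the number of unknowns is $O(d^2G^{8/3}\ell^{2/3})$.
\end{theorem}

An error $\varepsilon<1$ is reached with $\ell=O(1+\kappa T+n_0+\ln(dG/\varepsilon))$.
Neither the cutoff nor the error bound depends on the drive or on $H_q$.
In particular, resonances and leakage within the $d$ retained levels need no separate treatment.

\subsection{Transmon and other devices at bounded photon number}

For a time-independent device, the squeezed expansion is also banded.

\begin{theorem}\label{th:band}
In setting (II), suppose $g\le\omega$ and $\|H_q\|\le\omega S$.
Then Eq.~\eqref{eq:method} has at most $d^2(2W+1)(N/2+1)$ unknowns and error
\begin{align}
\varepsilon_*\le C\sqrt d\,N^8e^{C(\kappa T+n_0)-\ell}.
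\end{align}
For $\ell\le G^2$, the number of unknowns is $O(d^2(\bar n+G^2)G^{1/3}\ell^{4/3})$.
\end{theorem}

\begin{proof}
The count follows from $NW=O(S^2R\ell)$.
By Eq.~\eqref{eq:Ktail}, Lemma~\ref{lem:gal}, and $S\le N$, it remains to prove
\begin{align}
\|\one_{|J|>W}\,\rho(t)\|_2\le CS^2e^{C(\kappa T+n_0)-\ell}.\label{eq:band}
\end{align}
The squeezing leaves $J$ unchanged, so we can use the ordinary Fock basis.
The coupling does not conserve $n$, and we will use a weight built from the total energy instead.

\emph{Step 1: a finite model.}
Let $M=\lfloor9S^2\rfloor$. On the space with at most $2M$ photons, define
\[
\tilde c\ket m=\sqrt{\min(m,2M+1-m)}\ket{m-1}.
\]
Then $\|\tilde c\|\le3S$ and $[n,\tilde c]=-\tilde c$.
The commutator $\Gamma=[\tilde c,\tilde c^\dagger]$ is diagonal and has norm at most $1$.
Let $\tilde\cL$ be Eq.~\eqref{eq:master} with $\tilde c$ in the coupling, drive, and dissipator, keeping the term $\omega n$.
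Direct expansion gives
\begin{align}
\operatorname{Re}\langle X,\tilde\cL X\rangle=\frac\kappa2\left(\Tr X^\dagger X\Gamma-\|[\tilde c,X]\|_2^2\right)
\le\frac\kappa2\left(\|X\|_2^2-\|[\tilde c,X]\|_2^2\right).\label{eq:stab2}
\end{align}

Let $\Pi_M=\one_{a^\dagger a+b^\dagger b<M}$, and let $\tilde\rho$ evolve under $\tilde\cL$ from $\Pi_M\rho(0)$.
Since $\tilde\cL\Pi_M=\cL\Pi_M$,
\[
(\partial_t-\tilde\cL)\Pi_M\rho=\Pi_M\cL(1-\Pi_M)\rho-(1-\Pi_M)\cL\Pi_M\rho .
\]
The right-hand side involves only components of $\rho$ with $a^\dagger a+b^\dagger b\ge M-1>8S^2$.
By Eq.~\eqref{eq:ntail}, its norm is at most $C\kappa S^2\delta$.
Equation~\eqref{eq:stab2} then implies
\begin{align}
\|\rho-\tilde\rho\|_2\le CS^2e^{\kappa T/2}\delta .\label{eq:compare}
\end{align}

\emph{Step 2: comparison of energy and photon number.}
Put $F=n+h$ with $h=(H_q+V\tilde c^\dagger+V^\dagger\tilde c)/\omega$, so that $\|h\|\le7S$.
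For $|u|\le1/S$, the matrix $U_u=e^{uF}e^{-un}$ satisfies $\partial_uU_u=U_ue^{un}he^{-un}$, and $\|e^{un}he^{-un}\|\le7Se^{|u|}$.
Hence $\|U_u^{\pm1}\|\le C$.

We have $[F,\tilde c]=-\tilde c-V\Gamma/\omega$, and $V\Gamma$ commutes with $n$. Consequently,
\[
\partial_u\left(e^ue^{uF}\tilde c\,e^{-uF}\right)=-e^uU_u(V\Gamma/\omega)U_u^{-1}.
\]
Integrating up to $s=\pm1/S$ gives
\begin{align}
e^{sF}\tilde c\,e^{-sF}=e^{-s}\tilde c+\Theta_s,\qquad
e^{sF}\tilde c^\dagger e^{-sF}=e^{s}\tilde c^\dagger+\Theta_{-s}^\dagger,\qquad\|\Theta_{\pm s}\|\le C/S .\label{eq:conj}
\end{align}

\emph{Step 3: the weighted evolution.}
The matrix $X=e^{sF}\tilde\rho e^{-sF}$ obeys the equation of the finite model with the substitutions~\eqref{eq:conj} in the drive and the dissipator.
The undriven Hamiltonian $\omega F$ is unchanged.
The terms containing $\Theta$ have total norm at most $C(|E|/S+\kappa\|\tilde c\|/S+\kappa/S^2)\le C\kappa$.

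In the terms without $\Theta$, the factors $e^{\pm s}$ cancel in the dissipator.
The drive becomes $-i[Ee^s\tilde c^\dagger+E^*e^{-s}\tilde c,X]$, and its contribution to $\operatorname{Re}\langle X,\dot X\rangle$ is at most
\[
2|E\sinh s|\,\|X\|_2\|[\tilde c,X]\|_2\le\frac\kappa2\|[\tilde c,X]\|_2^2+\kappa\|X\|_2^2 .
\]
The first term on the right is cancelled by Eq.~\eqref{eq:stab2}, so $\|X(t)\|_2\le e^{C\kappa t}\|X(0)\|_2$.
Since $e^{sJ}\tilde\rho=U_s^{-1}XU_s$, we conclude that
\begin{align}
\|e^{sJ}\tilde\rho(t)\|_2\le Ce^{C\kappa t}\|e^{sJ}\rho(0)\|_2 .\label{eq:Jweight}
\end{align}

\emph{Step 4: the initial state.}
With $\gamma=(e^s-1)\alpha_0$, normal ordering gives
\[
D^\dagger(\alpha_0)e^{s(n-|\alpha_0|^2)}D(\alpha_0)=e^{(e^s-1-s)|\alpha_0|^2}e^{\gamma c^\dagger}e^{sn}e^{\gamma^*c}.
\]
Here $|s\alpha_0|\le1$ and $|\gamma|\le2$.
Also $\|e^{\gamma c^\dagger}\psi\|=e^{|\gamma|^2/2}\|e^{\gamma^*c}\psi\|$ for vectors $\psi$ with finitely many photons.
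The displayed operator therefore has norm at most $Ce^{Cn_0}$ on the subspace $n\le n_0$, for both signs of $s$.
Applying this on the left and on the right of $\rho_0$ gives $\|e^{sJ}\rho(0)\|_2\le Ce^{Cn_0}$.

Markov's inequality in Eq.~\eqref{eq:Jweight}, with $W/S\ge\ell$, and Eq.~\eqref{eq:compare} now prove Eq.~\eqref{eq:band}.
\end{proof}

Following Ref.~\cite{GK}, take $\kappa$ to be twice the dispersive shift.
For a two-level system with detuning $\Delta$, this means $\kappa=2g^2/\Delta$, and $n_c=\Delta^2/4g^2$ equals $G^2$ exactly.
For a fixed transmon at small coupling, $G^2$ is proportional to $n_c$, with a factor that depends on the device and on its charge cutoff.
At fixed $\kappa T$, $n_0$, $d$, and accuracy, the two theorems give
\begin{align}
O\!\left(n_c^{7/6}\ln^{4/3}n_c\right)\ \text{unknowns for }\bar n=O(n_c),\qquad
O\!\left(n_c^{4/3}\ln^{2/3}n_c\right)\ \text{unknowns at any power}.\label{eq:nc}
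\end{align}

\subsection{Two-level system: lower bounds}

We first show that no displacement can achieve Eq.~\eqref{eq:nc} in the Fock basis.
Consider Jaynes--Cummings readout with
\begin{align}
H_q=\frac{\omega-\Delta}2\sigma_z,\qquad V=g\sigma_-,\qquad\kappa=\frac{2g^2}\Delta,\qquad E=ge^{-i\omega t},\label{eq:JC}
\end{align}
where $0<\Delta<\omega$ and the cavity is initially empty.
This problem belongs to setting (II) with $\bar n=4n_c$.

\begin{theorem}\label{th:fock}
There are absolute constants $\tau_0\in(0,1]$ and $\varepsilon_0>0$ with the following property for all large $n_c$.
For some equal superposition of the qubit states as input, every operator that approximates $\rho(\tau_0/\kappa)$ within $\varepsilon_0$ in trace norm and is supported on the cavity states $D(\alpha)\ket m$, $m\le N_{\max}$, has $N_{\max}\ge n_c/C$.
This holds for every $\alpha\in\mathbb C$.
\end{theorem}

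\begin{proof}
In the frame rotating at $\omega$, the Hamiltonian is $H'+g(c+c^\dagger)$ with $H'=-\Delta\sigma_z/2+g(\sigma_-c^\dagger+\sigma_+c)$.
Let $\tau=\kappa t\le1$.
The moment equations give $\partial_t\braket n\le4g\braket n^{1/2}$ and $\partial_t\braket{(n+1)^2}\le Cg\braket{(n+1)^2}^{3/4}$.
For every qubit input, therefore,
\begin{align}
\braket n^{1/2}\le2gt,\qquad\braket{(n+1)^2}\le CG^4 .\label{eq:mom}
\end{align}

Start from $\sigma_z=\zeta=\pm1$, and let $f$ be the probability of the opposite value at time $t$.
We have $|\partial_t\braket{H'}|\le2g^2+\kappa g\braket n^{1/2}\le4g^2$.
Thus $\Delta f\le4g^2t+2g\braket n^{1/2}\le8g^2t$, or $f\le4\tau$.
By the Cauchy--Schwarz inequality, $|\braket{(\sigma_z-\zeta)c}|\le8G\tau^{3/2}$.

The quantity $u=\braket{c+g\sigma_-/\Delta}$ differs from $\braket c$ by at most $1/G$ and obeys the exact equation
\[
\partial_\tau u=-iG-\tfrac12\braket c+\tfrac i2\braket{\sigma_zc}.
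\]
Inserting the preceding bound and iterating once gives
\[
\braket c=-iG\tau+\tfrac14(i+\zeta)G\tau^2+O(G\tau^{5/2}+1/G).
\]
For a small fixed $\tau_0$ and large $G$, the mean fields of the two inputs thus differ by at least $G\tau_0^2/4$.

Dilate the evolution to an isometry, and let $\Psi_\pm$ be the images of $(\ket\uparrow\pm e^{i\vartheta}\ket\downarrow)/\sqrt2$.
The average of $\braket{\Psi_-|c|\Psi_+}$ over $\vartheta$ is half the difference of the two mean fields.
Since $\Psi_+\perp\Psi_-$, there is a $\vartheta$ such that
\begin{align}
\|(c-\alpha)\Psi_+\|\ge G\tau_0^2/8\quad\text{for all }\alpha .\label{eq:var}
\end{align}

We may assume $N_{\max}\le G^2$ and $\varepsilon_0\le1/2$.
Let $n_\alpha=(c-\alpha)^\dagger(c-\alpha)$ and $Q=\one_{n_\alpha\le N_{\max}}$.
The assumed approximation implies $\|(1-Q)\Psi_+\|^2\le\varepsilon_0$.
Moreover,
\[
|\alpha|\,\|Q\Psi_+\|\le\|c\Psi_+\|+\|Q(c-\alpha)\|\le2G+\sqrt{N_{\max}+1},
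\]
so $|\alpha|\le CG$.
Equation~\eqref{eq:mom} then gives $\|n_\alpha\Psi_+\|\le CG^2$.
Together with Eq.~\eqref{eq:var}, this yields
\[
G^2\tau_0^4/64\le\braket{n_\alpha}\le N_{\max}+C\sqrt{\varepsilon_0}\,G^2 .
\]
A sufficiently small $\varepsilon_0$ proves the claim.
\end{proof}

The scheme of Ref.~\cite{GK} stores $d^2(N_{\max}+1)^2$ matrix elements.
On this problem it therefore needs at least of order $n_c^2$ unknowns, whereas Theorem~\ref{th:band} needs $n_c^{7/6}$ up to logarithms.

We next show that no other device-independent choice of basis can improve the exponents of Theorems~\ref{th:any} and \ref{th:band}.
Say that a complex linear space $\mathcal S$ of operators \emph{represents} a state if it contains an operator within $1/20$ of it in trace norm.

\begin{theorem}\label{th:width}
Let $d=2$ and $n_0=0$, and let $G$ be sufficiently large.
\begin{itemize}
\item[(i)] If $\mathcal S$ represents $\rho(2/\kappa)$ for all problems of setting (I) with $E=0$ and $\alpha_0=0$, then $\dim\mathcal S\ge G^{8/3}/C$.
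\item[(ii)] If $\bar n\ge G^2$, $g\le\omega$, and $\mathcal S$ represents $\rho(t)$ for all $t\le1/\kappa$ and all problems covered by Theorem~\ref{th:band}, then $\dim\mathcal S\ge\bar nG^{1/3}/C$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ket\pm$ be an orthonormal qubit basis.
The operator $\ket+\!\bra-$ equals $\frac12\sum_{k=0}^3i^k\ket{\psi_k}\!\bra{\psi_k}$, where $\ket{\psi_k}=(\ket++i^k\ket-)/\sqrt2$.
By linearity, its evolved image lies within $1/10$ of $\mathcal S$.
We will arrange that this image also lies within $1/10$ in trace norm of $\nu X_{\alpha\beta}$, where $|\nu|\ge1/2$ and
\[
X_{\alpha\beta}=O_{\alpha\beta}\otimes\ket{\alpha+\beta}\!\bra{\alpha-\beta}.
\]
The cavity factors are coherent states, and the qubit operator $O_{\alpha\beta}$ has rank one and unit norm.
Each unit vector $X_{\alpha\beta}$ is then within Hilbert--Schmidt distance $2/5$ of $\mathcal S$.
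Its orthogonal projection onto $\mathcal S$ thus has squared norm greater than $1/2$.

Suppose there are $L$ such pairs, with $\alpha$ on the unit square lattice and with the values of $\beta$ at each $\alpha$ separated by at least $1$.
The overlaps satisfy
\[
|\langle X_{\alpha\beta},X_{\alpha'\beta'}\rangle|\le e^{-|\alpha-\alpha'|^2-|\beta-\beta'|^2}.
\]
The Gram matrix has bounded row sums and hence norm at most $C$.
Summing the squared projections gives $L/2\le C\dim\mathcal S$.
It remains to construct the pairs.
In both constructions, $\ket\pm$ are the eigenstates of $\sigma_x$.
We use the elementary solution for a linearly driven lossy cavity: an operator $\ket{\alpha+\beta}\!\bra{\alpha-\beta}$ keeps its form, and the modulus of its coefficient decays at the rate $2\kappa|\beta|^2$.

(i) Take $H_q=0$ and $t_1=G^{1/3}/g\le1/\kappa$.
Use $V=ve^{-i\omega t}$ times the identity until time $2/\kappa-t_1$, and $V=v'e^{-i\omega t}\sigma_x$ afterwards, with $|v|,|v'|\le g$.
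The first stage can produce any final center with $|\alpha|\le G/3$.
The second independently produces any splitting with $|\beta|\le G^{1/3}/2$.
The image is exactly $\nu X_{\alpha\beta}$, with $|\nu|\ge\exp(-2\kappa g^2t_1^3/3)=e^{-2/3}>1/2$.
Taking lattice points in both disks gives $L\ge G^{8/3}/C$.

(ii) We use the splitting of a strong field by a resonant atom~\cite{Gea}.
Take $H_q=\omega\sigma_z/2$, $V=g\sigma_-$, and $E=i\kappa\alpha_0e^{-i\omega t}/2$, with $\sqrt{\bar n}/2\le|\alpha_0|\le\sqrt{\bar n}$.
Then $\cP=\alpha_0e^{-i\omega t}$.
In the displaced rotating frame, with phases chosen so that $\alpha_0>0$, the Hamiltonian is
\[
g\alpha_0\sigma_x+\frac g2\sigma_x(c+c^\dagger)+\frac g2\sigma_yp,\qquad p=i(c-c^\dagger).
\]
Write the Liouvillian as $\cL_1+\cL_y$, where $\cL_y$ comes from the last term.
Under $\cL_1$, the operator $\ket+\!\bra-\otimes\ket0\!\bra0$ becomes
\[
X_1=\nu\ket+\!\bra-\otimes\ket\beta\!\bra{-\beta},\qquad\beta=-iG(1-e^{-\kappa t/2}),\qquad|\nu|\ge e^{-\kappa g^2t^3/6}.
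\]

To estimate the effect of $\cL_y$, put $\mathcal R=-i[\sigma_zp/4\alpha_0,\cdot\,]$. Then
\[
(\partial_t-\cL_1-\cL_y)(1+\mathcal R)X_1=-\left([\cL_1,\mathcal R]+\cL_y+\cL_y\mathcal R\right)X_1 .
\]
The term $g\alpha_0\sigma_x$ contributes exactly $-\cL_y$ to the commutator.
What remains has degree at most two in left and right multiplications by $c$ and $c^\dagger$, with coefficients $O(g/\alpha_0)$.
Since $|\beta|\le gt/2$, the residual has trace norm at most $Cg(1+gt)^2/\alpha_0$.
Also $\|\mathcal RX_1\|_1\le C(1+gt)/\alpha_0$.
The exact evolution is a trace-norm contraction, so the exact image differs from $X_1$ by at most $C(1+gt)^3/\alpha_0$.

Because $\alpha_0\ge G/2$, this difference is below $1/10$, and $|\nu|\ge1/2$, whenever $gt\le G^{1/3}/C$.
In this time interval, $|\beta|$ takes at least $G^{1/3}/C$ integer values.
For each of them, a suitable complex $\alpha_0$ places the final center in the original frame at any lattice point with $\sqrt{\bar n}/2\le|\alpha|\le\sqrt{\bar n}$.
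Hence $L\ge\bar nG^{1/3}/C$.
\end{proof}

\section{Summary\label{sec:summary}}

We combined displacement with a squeezing in Liouville space and proved error bounds for the resulting sparse linear equation.
Up to logarithms and at fixed $\kappa T$, it has $G^{8/3}$ unknowns at arbitrary drive power and $(\bar n+G^2)G^{1/3}$ unknowns at bounded photon number.
The first count, and the second for $\bar n\ge G^2$, are optimal among linear spaces chosen independently of the device.
For readout near the critical photon number, the worst-case cost falls from order $n_c^2$ for any displaced Fock basis to order $n_c^{7/6}$, up to logarithms.

These are asymptotic, worst-case statements.
We have not optimized the constants or tested the method numerically, so the parameter range in which it first saves computing time is not established.
When the field stays in a single narrow packet, the self-consistent displacement of Ref.~\cite{GK} can be much cheaper than our bounds.
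The approximation $\rho_*$ is close to a state in trace norm but need not be positive.
The lower bounds do not apply to trajectory sampling or to nonlinear low-rank formats.
Finally, the device is finite dimensional, and for a transmon $G$ depends on the charge cutoff.
Removing this dependence and including a Purcell filter remain open extensions.

\end{document}
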